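# Caustics of projective billiards in higher dimensions: rigidity and classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fierobe proved that a caustic of a projective billiard with non-degenerate boundary in $\mathbb R^d$, $d\ge3$, is a quadric if and only if the billiard satisfies a condition called $L$-symmetry. We prove that this condition is automatic, so the caustic is always a quadric. This solves a problem of Glutsyuk and Tabachnikov. We find the sharp assumption on the rank of the second fundamental form of the boundary and classify the exceptions, which include duals of cubic surfaces. We also treat convex caustics with no regularity, and classify commuting nested projective billiards for $d\ge3$.

## 1. Introduction

Throughout, $d\ge3$. A *projective billiard* [T2] is a $C^2$ hypersurface $S\subset\mathbb R^d\subset\mathbb{RP}^d$ with a continuous field $L$ of transverse lines. Lines through $q\in S$ are reflected by the affine involution $\sigma_q$ that fixes the hyperplane $T_qS$ pointwise and reverses $L_q$. A hypersurface is *non-degenerate* if its second fundamental form is.

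**Definition.** Let $q_0\in S$, and let $U_\pm$ be germs of non-degenerate $C^2$ hypersurfaces at points $p_\pm\ne q_0$. Suppose the lines $q_0p_\pm$ are tangent to $U_\pm$ at $p_\pm$ and transverse to $S$. Call $(q,p)\in S\times U_+$ *incident* if $q\in T_pU_+$. The pair $(U_+,U_-)$ is a *local caustic* if, for every neighbourhood $N$ of $p_-$ in $U_-$ and every incident pair close enough to $(q_0,p_+)$, the line $\sigma_q(qp)$ is tangent to $U_-$ at a point of $N$.

Some non-degeneracy of the caustic is needed in any local rigidity theorem: if $L$ has constant direction, every cylinder parallel to $L$ is a caustic.

### Previous results

Berger [B] proved that a non-degenerate Euclidean billiard with a local caustic is a quadric, and that the caustic is a confocal quadric. Gruber [Gr] proved the global Euclidean statement for arbitrary convex bodies. Glutsyuk [Gl] extended Berger's theorem to spaces of constant curvature, and deduced that commuting nested billiards there are confocal ellipsoids. In [Gl, §5] he posed two problems.

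* **Problem 1** (with Tabachnikov). For a projective billiard, do $U_+$ and $U_-$ lie in one quadric?
* **Problem 2** (Tabachnikov). Classify commuting nested pairs of projective billiards.

To my knowledge, the best result on Problem 1 is Fierobe's [F2]. Let $\mathbf n$ be the unit normal of $S$, and let $\boldsymbol\nu$ direct $L$, with $\langle\boldsymbol\nu,\mathbf n\rangle=1$. He calls $S$ *$L$-symmetric* if $\langle d\mathbf n(X),d\boldsymbol\nu(Y)\rangle$ is symmetric in $X,Y$. For non-degenerate $S$, he shows that $U_\pm$ lie in a quadric if and only if $S$ is $L$-symmetric. He asks whether a billiard that is not $L$-symmetric can have a caustic, and whether an $L$-symmetric billiard with a quadric caustic must itself be a quadric.

### New results

Let $W=\mathbb R^{d+1}$. Write $\hat p=(p,1)$ for a point and $\hat\nu=(\nu,0)$ for a vector of $\mathbb R^d$. Then $W^*$ is the space of affine functions on $\mathbb R^d$. For a hypersurface $U$, let $U^*\subset W^*$ be the cone of equations of its tangent hyperplanes.

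Let $Q$ be a quadratic form on $W^*$ with no zero on $S^*$. Its *polar field* $L^Q$ joins $q\in S$ to the pole $Q(x,\cdot)\in W$, where $x$ is an equation of $T_qS$. For quadrics $S$, this construction appears in [F1, §2.3]. The involution
$$a\longmapsto a-2\,\frac{Q(a,x)}{Q(x)}\,x\tag{1}$$
preserves $Q$, and its transpose acts on lines through $q$ as the reflection of $(S,L^Q)$. So if $Q$ is non-degenerate, the quadric dual to $\{Q=0\}$ is a caustic of $(S,L^Q)$, *whatever the shape of $S$*. We then also call $L^Q$ the polar field of that quadric. Our main theorem is the converse.

**Theorem 1.** *Let $(S,L)$ have a local caustic $(U_+,U_-)$. Suppose the second fundamental form of $S$ at $q_0$ has rank at least $\max(2,d-2)$. Then $U_+$ and $U_-$ lie in one non-degenerate quadric. Near $q_0$, $L$ is the polar field of this quadric and $S$ is $L$-symmetric.*

*For every $d$ and every smaller rank, there are local caustics that lie in no quadric.*

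The exceptions can all be described.

**Theorem 2.** *Let $(S,L)$ have a local caustic, with no assumption on the rank. If $d=3$, assume $S$ is $C^\infty$. Among the incident pairs near $(q_0,p_+)$ there is an open dense set, near each point of which one of the following holds.*

1. *$U_\pm$ lie in one non-degenerate quadric, and $L$ is its polar field.*
2. *All tangent hyperplanes of $S$ contain $\mathbb P(K)$, for a subspace $K\subset W$ with $\dim K\ge2$. There are a quadratic form $Q$ on $W^*$ and a function germ $\varphi$ on $K^*$, homogeneous of degree two, such that $L=L^Q$ and $U_\pm^*\subset\{a: Q(a)=\varphi(a|_K)\}$.*
3. *$d=3$, both $\mathbb PU_\pm^*$ lie in one irreducible cubic surface $Z$, and the tangent planes of $S$ form an asymptotic curve of $Z$.*

*All three cases occur. The billiard is $L$-symmetric in cases 1 and 2, and is not in case 3.*

Thus the answer to Fierobe's first question is no, except for the developable surfaces of case 3. Polar fields on arbitrary hypersurfaces show that the answer to his second question is no.

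A *convex caustic* of a closed convex billiard is a convex body $C$, lying strictly inside $S$, such that lines meeting $C$ but not its interior are reflected to lines of the same kind. No regularity of $C$ is assumed.

**Theorem 3.** *Let $S$ be the $C^2$ boundary of a convex body, containing no segment. Every convex caustic of $(S,L)$ is an ellipsoid, and $L$ is its polar field. If there are two different convex caustics, then $(S,L)$ is projectively equivalent to the Euclidean billiard in an ellipsoid.*

As in [Gl], a closed convex billiard acts on oriented lines: a line meeting the interior is reflected at its exit point, and other lines are fixed. The last theorem solves Problem 2 for smooth billiards with $d\ge3$. We do not treat the planar case.

**Theorem 4.** *Let $(S_1,L_1)$ and $(S_2,L_2)$ be closed, positively curved $C^\infty$ projective billiards, with $S_1$ strictly inside $S_2$. Their maps commute if and only if one projective transformation takes them to two confocal ellipsoids with the Euclidean reflection law.*

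The proofs rest on equations (E) and (O) below. Equation (E) is a dual form of the condition on admissible hyperplanes used in [B] and [F2]. Equation (O) describes how the tangent cones vary along $S$, and it excludes the non-symmetric solutions of (E) on non-degenerate surfaces.

## 2. Two equations

We use standard facts about the Legendre transform. If $U$ is non-degenerate and $C^2$, so is $\mathbb PU^*$. The point of tangency $p$ is a $C^1$ function of $a\in U^*$, and $T_aU^*=\{a':a'(p)=0\}$. Every open piece of $U$ spans $W$, and every open piece of $U^*$ spans $W^*$.

**Lemma 5.** *For a local caustic, $\sigma_{q_0}(T_{p_+}U_+)=T_{p_-}U_-$. For nearby incident pairs, $\sigma_q(T_pU_+)$ is tangent to $U_-$ near $p_-$.*

*Proof.* Take a small compact $N$ in the definition. By non-degeneracy, the contours $\{p'\in U_\pm:q\in T_{p'}U_\pm\}$ are $C^1$ manifolds of dimension $d-2$. Project them to the space $\mathbb{RP}^{d-1}$ of lines through $q$. The projection is an immersion at $p'$ exactly when $qp'$ is not an asymptotic direction. In that case the tangent hyperplane of the image is the projection of $T_{p'}U_\pm$.

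Suppose $qp$ is not asymptotic. Near $p$, the contour of $U_+$ projects to a $C^1$ hypersurface $\mathcal C$, and $\sigma_q\mathcal C$ is covered by the projected contour of $N$. By the area formula, the latter lies in countably many immersed pieces together with a set of $(d-2)$-dimensional measure zero. Two $C^1$ hypersurfaces are tangent at almost every point of their intersection. So for almost every $p'$ near $p$ on the contour, $\sigma_q(T_{p'}U_+)$ is tangent to $U_-$ at a point of $N$.

This property of an incident pair is closed. Non-asymptotic pairs are dense, since we can turn $qp$ about $p$ inside $T_pU_+$. Hence the property holds for all nearby incident pairs. Shrinking $N$ gives the first assertion. ∎

Put $n=d-1$. Write $S$ locally as $q(y)=(y,f(y))$, $y\in\mathbb R^n$, with $q_0=q(y_0)$. Let $h$ be the Hessian matrix of $f$. Relative to $q(y)$, a point $p=(y_p,z_p)$ has coordinates
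$$\delta=y_p-y,\qquad \zeta=z_p-f(y)-\nabla f(y)\cdot\delta .$$
The space $E_y=\{a\in W^*:a(q(y))=0\}$ consists of the functions
$$a=w\zeta-v\cdot\delta,\qquad (v,w)\in\mathbb R^n\times\mathbb R .$$
The equation of $T_{q(y)}S$ is $x(y)=\zeta$, which has $(v,w)=(0,1)$.

Let $\nu=(b,1+b\cdot\nabla f)$ direct $L$, where $b=b(y)\in\mathbb R^n$, and put $\beta=b\cdot v$. The reflection is $(\delta,\zeta)\mapsto(\delta-2\zeta b,-\zeta)$. On $E_y$ it acts by $(v,w)\mapsto(v,2\beta-w)$.

By Lemma 5, the hyperplanes $T_{p_\pm}U_\pm$ have equations with the same $v=v_0\neq0$. Since $\zeta(p_\pm)\ne0$, the implicit function theorem describes $U_\pm^*\cap E_y$ as graphs $w=F_\pm(y,v)$, for $(y,v)$ in a product of small balls about $(y_0,v_0)$. The functions $F_\pm$ are $C^1$ and homogeneous of degree one in $v$. Lemma 5 says that
$$F_++F_-=2\beta.\tag{2}$$
In particular, $b$ is $C^1$.

From now on, for functions of $(y,v)$, the symbol $\nabla$ is the gradient in $v$ and $\partial_X$ is the derivative in $y$ along $X$. Let $F$ be one of $F_\pm$, and let $p$ be the point of tangency. The identity $(da)(p)=0$ reads
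$$\zeta\,dF=\delta\cdot dv+F\,\delta\cdot h\,dy-v\cdot dy .$$
With $\mu=1/\zeta(p)$, this gives
$$\nabla F=\mu\delta,\qquad \partial_XF=F\,\nabla F\cdot hX-\mu\,v\cdot X.\tag{3}$$
So $\mu_\pm$ and $\nabla F_\pm$ are $C^1$. Conversely, (2) implies $\mu_+\delta_++\mu_-\delta_-=2b$, which says that tangent lines are reflected to tangent lines.

Define
$$P=\tfrac14(F_+-F_-)^2,\quad \lambda=\tfrac12(\mu_++\mu_-),\quad \tau(X)=b\cdot hX,\quad MX=\partial_Xb-\tau(X)b .$$
Take the half-sum of the second equations in (3) for $F_\pm$. Then take their half-difference and multiply it by $F_+-F_-$. We obtain
$$\tfrac12\nabla P\cdot hX=v\cdot MX+\lambda\,v\cdot X\qquad\text{for all }X,\tag{E}$$
$$\partial_XP=\beta\,\nabla P\cdot hX+2\tau(X)P\qquad\text{if }v\cdot X=0.\tag{O}$$

The form $\tau=\sum b_i\,d(\partial_if)$ has distributional exterior derivative $\sum db_i\wedge d(\partial_i f)$. That is, $d\tau=A$, where
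$$A(X,Y)=MX\cdot hY-MY\cdot hX .$$
Since $\langle\boldsymbol\nu,d\mathbf n\rangle=-\tau-\frac12d\log(1+|\nabla f|^2)$, **$L$-symmetry means $A=0$.**

**Lemma 6.** *Fix $y$.*

* *(a) If $n\ge3$, then $A=0$.*
* *(b) If $A=0$, then $\lambda$ does not depend on $v$. If also $\dim\ker h\le1$, then $P$ is a quadratic form in $v$.*
* *(c) If $P$ is a quadratic form in $v$, then $A=0$.*

*Proof.* Differentiate (E) in $v$ along $hY$, and antisymmetrize in $X,Y$. The left side cancels, leaving
$$A=(h\nabla\lambda)\wedge v.\tag{4}$$

(a) By (4), $A\wedge v=0$ for an open set of $v$, hence for all $v$. For $n\ge3$ this forces $A=0$.

(b) By (4), $h\nabla\lambda=cv$ for a scalar $c=c(v)$. Also $v\cdot\nabla\lambda=0$, because $\lambda$ is homogeneous of degree zero. There are three cases.

* If $h$ is invertible, then $c\,v\cdot h^{-1}v=0$, so $\nabla\lambda=0$ on a dense set.
* If $\dim\ker h=1$, take $v\notin\operatorname{im}h$. Then $c=0$, so $\nabla\lambda\in\ker h\cap v^\perp=0$.
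* If $X,Y\in\ker h$ are independent, (E) gives the polynomial identity $(v\cdot MX)(v\cdot Y)=(v\cdot MY)(v\cdot X)$. So $v\cdot X$ divides $v\cdot MX$, and the quotient is $-\lambda$.

In each case $\lambda$ is constant. Then $h\nabla P$ is linear in $v$, so $P$ is quadratic if $h$ is invertible. If $\ker h$ is the last coordinate axis, then $P$ is a quadratic form plus a $C^2$ function of $v_n$ that is homogeneous of degree two. Such a function is a multiple of $v_n^2$.

(c) By (E), $\lambda v$ is linear in $v$. So $\lambda$ is constant, and (4) applies. ∎

## 3. From quadratic cones to one quadric

The next lemma plays the role of [B, §3]. We allow Lipschitz data for use in Theorem 3. Put
$$\Psi_y(v,w)=(w-\beta)^2-P(y,v).$$

**Lemma 7.** *Let $f$ be $C^2$ on a ball. Let $b$ be locally Lipschitz, and let $P(y,\cdot)$ be a quadratic form with locally Lipschitz coefficients. Suppose that for almost every $y$ we have $A=0$, and that (E) and (O) hold for $v$ in a set of positive measure and all $X\perp v$. Then $\tau=d\psi$ for a $C^1$ function $\psi$, and there is a quadratic form $Q$ on $W^*$ with*
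$$Q|_{E_y}=e^{-2\psi(y)}\Psi_y\quad\text{for all }y.$$

*Proof.* The form $\tau$ is continuous and closed, so $\psi$ exists. Put $Q_y=e^{-2\psi}\Psi_y$. Substituting $X=Jv$, with $J$ a skew matrix, turns (E) and (O) into polynomial identities in $v$. Hence, for almost every $y$, they hold for all $v\ne0$ and $X\perp v$.

On $\{v\ne0\}$, the map $(y,v,w)\mapsto a\in W^*$ is a $C^1$ submersion. The tangent vectors of its fibres are $(X,-w\,hX,0)$, with $X\perp v$. Along such a vector, (E) and (O) give
$$\dot\beta=v\cdot MX-(w-\beta)\tau(X),\qquad \dot P=-2(w-\beta)\,v\cdot MX+2\tau(X)P .$$
Therefore $\dot\Psi=2\tau(X)\Psi$ almost everywhere. So the locally Lipschitz function $Q_y(a)$ is constant when $a$ is fixed and $q(y)$ moves along a path in the transverse part of the section $S\cap\{a=0\}$.

Let $y\ne y'$, and take a vertical hyperplane $a_0\in E_y\cap E_{y'}$. It is transverse to $S$ and contains the arc of $S$ over $[y,y']$. By the implicit function theorem, every $a\in E_y\cap E_{y'}$ near $a_0$ contains a nearby arc of $S$ with the same ends. Thus $Q_y=Q_{y'}$ on an open subset of $E_y\cap E_{y'}$, hence on all of it.

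Choose three non-collinear points $q(y^1),q(y^2),q(y^3)$, and use evaluation at these points as the first three coordinates on $W^*$. Every quadratic monomial survives on at least one of the coordinate hyperplanes $E_{y^i}$. Where it survives on two, its coefficients in the corresponding forms $Q_{y^i}$ agree. So some quadratic form $Q$ restricts to all three $Q_{y^i}$.

If $q(y)$ is on none of the three lines joining these points, then $Q|_{E_y}-Q_y$ vanishes on three distinct hyperplanes of $E_y$, so it is zero. The remaining $y$ follow by continuity. ∎

**Corollary 8.** *If a local caustic has $A=0$ and $\dim\ker h\le1$ near $y_0$, then $U_\pm$ lie in one non-degenerate quadric, and $L$ is its polar field.*

*Proof.* Lemmas 6(b) and 7 give $Q$, with $Q(x)=e^{-2\psi}\ne0$. Every hyperplane tangent to $U_\pm$ near $p_\pm$ meets $S$ near $q_0$, and $\Psi_y(v,F_\pm)=0$. So $Q$ vanishes on both germs $U^*_\pm$. A degenerate quadric contains no non-degenerate hypersurface. Hence $Q$ is non-degenerate, and $U_\pm$ lie in the dual quadric.

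For $a\in E_y$ we have $Q(x,a)=e^{-2\psi}(w-\beta)=e^{-2\psi}a(\hat\nu)$. So the pole $Q(x,\cdot)$ lies in $\operatorname{span}(\hat q,\hat\nu)$, and $L=L^Q$. ∎

## 4. Proof of the rigidity statement in Theorem 1

For $d\ge4$, apply Lemma 6(a) and Corollary 8. For $d=3$, it remains to prove the following.

**Proposition 9.** *If $n=2$ and $h$ is invertible, then $A=0$.*

*Proof.* Suppose $A\ne0$ on an open set. Put $v=(t,1)$, $X=(1,-t)$ and
$$g(t)=hX\cdot X=h_{11}-2h_{12}t+h_{22}t^2 .$$
Use homogeneity, change $y$ linearly, and pass to smaller open sets. We may then assume that $h_{22}\ne0$, and that $t$ ranges over an interval $I$ on which $P$ is defined and $g\ne0$. Primes denote $t$-derivatives.

*Step 1: solving (E).* By Euler's identity, $\nabla P=(P',2P-tP')$. So (E) becomes
$$gP'-g'P=2\,v\cdot MX,$$
and the right side is a polynomial in $t$ of degree at most two. On such polynomials, the operator $u\mapsto gu'-g'u$ is an endomorphism with kernel $\mathbb Rg$. Its image does not contain $g$, because $g$ has simple roots and so $1/g$ has no rational primitive. Hence $\mathbb Rg$ is a complement of the image, and
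$$P=P_0+e\,g\,\Theta,\qquad \Theta=\sqrt{|\det h|}\int_{t_0}^t\frac{dt}{g}.\tag{5}$$
Here $P_0$ is a polynomial in $t$ of degree at most two, and $e=e(y)$ is continuous. By Lemma 6(c), $e$ never vanishes.

*Step 2: $f$ is $C^3$.* Since $2gg''-g'^2=4\det h$, formula (5) gives
$$P'''=\frac{4e\sqrt{|\det h|}\,\det h}{g^2}=\pm\frac1{k^2},\qquad k=g/\eta,$$
with $\eta=\eta(y)>0$ continuous. For a test function $\chi$ on $I$, the integral $\int\chi k^{-2}dt=\mp\int P\chi'''dt$ is $C^1$ in $y$. The functions $k^{-3},tk^{-3},t^2k^{-3}$ are linearly independent. So three suitable integrals of this kind are local coordinates on the space of quadratic polynomials near $k$. It follows that the coefficients of $k$ are $C^1$.

Thus $h=\eta H$, with $H$ an invertible $C^1$ matrix. The distributional identities $\partial_2h_{i1}=\partial_1h_{i2}$ show that $H_{i1}\partial_2\eta-H_{i2}\partial_1\eta$ is continuous for $i=1,2$. Hence $\eta$ is $C^1$. So are $h$, $e$ and the coefficients of $P_0$.

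*Step 3: using (O).* Let $t_1(y),t_2(y)$ be the complex roots of $g$. Up to a function of $y$,
$$\Theta=\kappa\log\frac{t-t_1}{t-t_2},\qquad \kappa=\frac{\sqrt{|\det h|}}{h_{22}(t_1-t_2)} .$$
Here $\kappa^2=\pm\frac14$, so $\kappa$ is constant. Therefore $\partial_1\Theta$ and $\partial_2\Theta$ are rational in $t$, while $\Theta$ is not.

By (O) and (E), $\partial_XP-2\tau(X)P=2\beta\,v\cdot MX$ is a polynomial in $t$. After substituting (5), the coefficient of $\Theta$ must vanish:
$$\partial_X(eg)=2\tau(X)\,eg .$$
Put $\alpha=2\tau-d\log|e|$. The last identity says that $\sum f_{ijk}X_iX_jX_k=\alpha(X)\,hX\cdot X$, and by homogeneity this holds for all $X$. Polarizing gives
$$3f_{ijk}=\alpha_ih_{jk}+\alpha_jh_{ik}+\alpha_kh_{ij}.$$
Contracting with $h^{-1}$ gives $3\,d\log|\det h|=4\alpha$. So $\alpha$, and hence $\tau$, is exact. Then $A=d\tau=0$, a contradiction. ∎

Sharpness of the rank bound is proved in §5.3.

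## 5. Proof of Theorem 2

On an open dense set, the rank of $h$ is locally constant, and $A$ is locally either identically zero or nowhere zero. If $h$ is degenerate, we may also assume the open dense condition $v_0\notin\operatorname{im}h$.

If $A=0$ and $\dim\ker h\le1$, Corollary 8 gives case 1. If $h=0$, then $A=0$ by definition. By Lemma 6(a) and Proposition 9, two possibilities remain.

### 5.1. The case $A=0$ and $\dim\ker h\ge2$

By Lemma 6(b), $\lambda=\lambda(y)$. Write $\tau=d\psi$, and define
$$o=\hat\nu+\lambda\hat q,\qquad R_y(u)=u-2x(u)\,o\quad(u\in W).$$
Since $x(o)=1$, the map $R_y$ is an involution. By (2) and (3), corresponding points of tangency $p\in U_+$, $p'\in U_-$ satisfy $\mu_+\hat p+\mu_-\hat p'=2o$. Hence $R_y$ maps $p$ to $p'$ projectively whenever $q(y)\in T_pU_+$.

Call the level sets of $\nabla f$ *leaves*. They are $C^1$ submanifolds tangent to $\ker h$, and $x$ is constant on them. On a leaf, $\tau=0$, and (E) gives $db=-\lambda\,dy$. Taking the distributional exterior derivative gives $d\lambda\wedge dy=0$. A leaf has dimension at least two, so $\lambda$ is constant on it. Since $d\hat\nu=-\lambda\,d\hat q$ there, $o$ and $R_y$ are constant on leaves too.

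As $v_0\notin\operatorname{im}h$, the hyperplane $T_{p_+}U_+$ is transverse to the leaf through $q_0$. So every nearby tangent hyperplane meets every nearby leaf. Consequently $R_y$ maps a fixed neighbourhood of $p_+$ in $U_+$ into $U_-$, for *all* $y$ near $y_0$.

Fix $p$ in this neighbourhood, with tangent hyperplane $a$. The hyperplane $a\circ R_y=a-2a(o)x$ is tangent to $U_-$ at $R_yp$. Differentiating in $y$ therefore gives $(a\circ R_y)(dR_y\,\hat p)=0$. Since $x(do)=-dx(o)=\tau$, this reads
$$x(p)\,a(do)-a(o)\,dx(p)=2\tau\,a(o)\,x(p).$$
Hence $\chi(a)=e^{-2\psi}a(o)/x(p)$ does not depend on $y$.

Let $W_1\subset W^*$ be the span of all $x(y)$, and let $K\subset W$ be its annihilator. The covectors $a$ span $W^*$. So every linear relation among the $x(y)$ also holds among the vectors $e^{-2\psi(y)}o(y)$. This defines a linear map $B:W_1\to W$ with
$$Bx(y)=e^{-2\psi}o(y),\qquad a(Bx')=\chi(a)\,x'(p)\quad(x'\in W_1).\tag{6}$$

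We claim that $\Omega(x',x'')=x'(Bx'')-x''(Bx')$ vanishes. Since $x(p)\ne0$, the map $U_+^*\to K^*$, $a\mapsto a|_K$, is a submersion. Its fibres have tangent spaces $\{x'\in W_1:x'(p)=0\}$. By (6), the 1-form $a(B\,da)$ vanishes on the fibres, and so does its exterior derivative $\Omega$. Thus $\Omega\wedge\hat p|_{W_1}=0$. The vectors $\hat p$ span $W$, so $\Omega=0$ unless $\dim W_1=2$.

But $\dim W_1=2$ is impossible. If $h=0$, then $\dim W_1=1$. Otherwise $x$ and some $\partial_Xx$ are independent and both vanish at $q(y)$, so $\dim W_1=2$ would put $S$ in a subspace of codimension two. This proves the claim.

We can therefore choose a symmetric bilinear form $Q$ on $W^*$ with $Q(a,x')=a(Bx')$ for all $a\in W^*$ and $x'\in W_1$. By (6), $L=L^Q$, and $Q(a)$ is locally constant on the fibres. So $Q(a)=\varphi(a|_K)$ on $U_+^*$, where $\varphi$ is $C^2$ and homogeneous of degree two. The map $a\mapsto a\circ R_y$ is (1). It preserves $Q(a)$ and $a|_K$, so $U_-^*$ satisfies the same equation.

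If $\dim K\ge2$, this is case 2. If $\dim K\le1$, then $\varphi$ is a quadratic form. Subtracting it from $Q$ does not change the poles $Q(x,\cdot)$, and we obtain case 1.

### 5.2. The case $d=3$, $\operatorname{rank}h=1$ and $A\neq0$

The tangent planes of $S$ form a smooth regular curve $x(t)$, and the rulings of $S$ are the lines $\{x=x'=0\}$. Differentiating $x'(q)=0$ across the rulings gives $x''(q)\ne0$. In particular $x,x',x''$ are independent.

Let $e_0(t)\in W$ span their annihilator, and complete it by $e_1(t)$ to a basis of the ruling. Put $e_2=e_1'$ and $e_3=e_2'$. Then $x(e_2)=0$ and $x(e_3)=-x'(e_2)=x''(e_1)\ne0$, so $e_0,\dots,e_3$ is a basis of $W$. After rescaling $e_0$, we have
$$e_0'=\epsilon(t)e_1,\qquad e_3'=\textstyle\sum_{i=0}^3 k_i(t)e_i .$$
The points of $S$ are $[e_1(t)-se_0(t)]$.

For a plane $a$, put $a_i=a(e_i)$ and $(s,u,r)=(a_1,a_2,a_3)/a_0$. The planes we consider have $a_0\neq0$, since $v_0\notin\operatorname{im}h$. For each $t$, these are affine coordinates on $\mathbb PW^*$. For fixed $a$, they vary by
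$$s'=u-\epsilon s^2,\qquad u'=r-\epsilon su,\qquad r'=k_0+k_1s+k_2u+(k_3-\epsilon s)r .$$

On the planes through a given point of $S$, the pair $(a_0,a_2)$ is an invertible linear function of $v$, and $a_3$ is a non-zero multiple of $w$ plus a linear function of $v$. So $\mathbb PU_\pm^*$ are graphs $r=r_\pm(t,s,u)$. By (2), their half-sum has the form
$$\gamma=c_1(t,s)u+c_0(t,s).$$
The function $\Pi=\frac14(r_+-r_-)^2$ is $P$, rescaled and dehomogenized.

The surfaces $\mathbb PU_\pm^*$ do not depend on $t$. Hence, with $D=\partial_t+(u-\epsilon s^2)\partial_s-\epsilon su\,\partial_u$,
$$Dr_\pm+r_\pm\partial_ur_\pm=k_0+k_1s+k_2u+(k_3-\epsilon s)r_\pm .$$
Taking the sum and the difference as before,
$$D\gamma+c_1\gamma+\tfrac12\partial_u\Pi=k_0+k_1s+k_2u+(k_3-\epsilon s)\gamma,\tag{7}$$
$$D\Pi+\gamma\,\partial_u\Pi+2c_1\Pi=2(k_3-\epsilon s)\Pi.\tag{8}$$
By (7), $\Pi=\sum_{j=0}^3\pi_j(t,s)u^j$. By Lemma 6(c), $\pi_3\ne0$.

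Compare, in this order, the coefficients of $u^4$ in (8), $u^2$ in (7), $u^3$ in (8), $u$ in (7), $u^2$ in (8) and $u$ in (8). They express
$$\partial_s\pi_3=0,\quad \partial_sc_1=-\tfrac32\pi_3,\quad\partial_s\pi_2,\quad\partial_sc_0,\quad\partial_s\pi_1,\quad\partial_s\pi_0$$
as polynomials in $s$, the earlier functions of the list and their first derivatives, with coefficients depending only on $t$. All six functions are $C^1$. By induction, they are polynomials in $s$.

Thus, for each $t$, the expression $(r-\gamma)^2-\Pi$ is a polynomial in $(s,u,r)$. It is irreducible over $\mathbb C$, since $\Pi$ has odd degree in $u$. It therefore defines the Zariski closure $Z$ of each germ $\mathbb PU^*_\pm$. In particular, $Z$ does not depend on $t$.

The monomials of this polynomial that do not contain $s$ have degree at most three. So if $\deg Z>3$, then $Z$ contains the line $\{a_0=a_1=0\}=\operatorname{span}(x,x')$ for every $t$. These lines sweep out a developable surface, which is Zariski dense in $Z$. Degeneracy of the second fundamental form is an algebraic condition, so $Z$ would be degenerate at all its smooth points. This contradicts the non-degeneracy of $\mathbb PU_+^*$.

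Hence $Z$ is a cubic. In its homogeneous equation, the coefficient of $a_3^2$ is $a_0$, so $x=[0:0:0:1]$ is a smooth point. On the line $\operatorname{span}(x,x')$, the equation is $\pi_3a_2^3=0$. So this line has triple contact with $Z$ at $x$, and $x(t)$ is an asymptotic curve. This is case 3.

### 5.3. Existence, and sharpness in Theorem 1

Case 1 was constructed in the introduction.

**Case 2.** If all tangent hyperplanes of $S$ contain $\mathbb P(K)$, the involutions (1) preserve every hypersurface $\{Q(a)=\varphi(a|_K)\}$. For an explicit example, take
$$\Gamma=\{(u,z_1,z_2)\in\mathbb R^{d-2}\times\mathbb R^2:\ |u|^2+(z_1^4+z_2^4)^{1/2}=1\}.$$
Take $S=S'\times\mathbb R^2$, where $S'\subset\mathbb R^{d-2}$ is a hypersurface whose tangent hyperplanes miss the closed unit ball. For $d=3$, $S'$ is a point. Give $S$ the polar field of the unit sphere.

In homogeneous coordinates $(u,z_1,z_2,u_0)$, the reflections fix $z_1,z_2$ and preserve $u_0^2-|u|^2$. So they preserve $\Gamma$. The hypersurface $\Gamma$ is non-degenerate where $z_1z_2\ne0$. Its slices $u=\mathrm{const}$ are irreducible quartics, so no open piece of it lies in a quadric. The rank of $S$ can be any of $0,\dots,d-3$.

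**Case 3.** Let $x(t)$ be an asymptotic curve in the smooth part of a cubic surface $Z$, with $x,x',x''$ independent. Let $S$ be the regular part of the envelope of the planes $x(t)$. Then $\mathbb PE_y$ contains the tangent line of the curve, but is not its osculating plane $T_xZ$. So on $E_y$ the cubic has the form
$$C_1(v)w^2+C_2(v)w+C_3(v),\qquad \deg C_j=j,$$
where $\{C_1=0\}$ is that tangent line. Triple contact means that $C_1$ divides $C_2$. The sum of the two roots in $w$ is therefore linear in $v$, and (2) defines a field $L$. This gives a local caustic wherever the roots are real and distinct and $Z$ is non-degenerate at the corresponding points.

For an explicit example, let $\Gamma$ be Cayley's cubic $z=y_1y_2-y_1^3/3$, which is non-degenerate everywhere. With $c(t)=(t,t^2/2,t^3/6)$, put
$$S=\{c(t)+\rho\,c'(t):\rho>0\},\qquad L\parallel c''(t)+2\rho\,c'''(t).$$
The affine maps inducing $t\mapsto\alpha t+\alpha'$ on $c$, $\alpha>0$, preserve $\Gamma,S,L$ and act transitively on $S$. So it suffices to check the point $q=(1,0,0)$. The tangent line from $q$ that touches $\Gamma$ at $y_1=1-m$, with $m\ne0,\pm1$, has direction $(1,Y_2,Y_3)$, where
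$$3Y_3=m^2-m^{-2}-2(m-m^{-1}),\qquad 6Y_2-3Y_3=6-(m^2+m^{-2})-2(m+m^{-1}).$$
The reflection $(Y_2,Y_3)\mapsto(Y_2-Y_3,-Y_3)$ is exactly $m\mapsto1/m$. So $\Gamma$ is a caustic, and $S$ has rank one.

These examples cover every rank below $\max(2,d-2)$. Theorems 1 and 2 are proved. ∎

## 6. Proof of Theorem 3

We first record two elementary facts.

**Lemma 10.**

* *(a) If a non-zero quadratic form vanishes on all supporting hyperplanes of a convex body, the body is an ellipsoid.*
* *(b) Two strictly nested ellipsoids, each carrying the polar field of the other, are projectively equivalent to confocal ellipsoids with their Euclidean normals.*

*Proof.* (a) Choose an interior point of the polar body off the quadric. Each line through it meets the quadric in at most two points, and meets the boundary of the polar body in two. So that boundary is the whole projective quadric, and is an ellipsoid.

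(b) Let the forms $g_1,g_2$ on $W$ define the inner and outer ellipsoids, and be positive inside. Then $g_2>0$ on $\{g_1=0\}\setminus\{0\}$. By Finsler's lemma, some $g_2-cg_1$ is positive definite, so the forms are simultaneously diagonalizable. The one basis vector on which $g_1$ is positive is also the one on which $g_2$ is positive.

In a suitable affine chart, the ellipsoids are therefore $\sum u_i^2/\alpha_i=1$ and $\sum u_i^2/\alpha_i'=1$, with $\alpha_i'>\alpha_i$. Rescale the axes so that $\alpha_i'=\alpha_i+1$. The tangent hyperplane of the outer ellipsoid at $u$ has pole $(u_i-u_i/\alpha_i')_i$ with respect to the inner one. This point lies on the Euclidean normal. The other case is the same. ∎

Let $C$ be a convex caustic. In the coordinates of §2, with $\zeta>0$ on $C$, the set $C_y=\{\delta/\zeta:p\in C\}$ is a convex body in $\mathbb R^n$. The caustic property says that $C_y$ is centrally symmetric about $b(y)$.

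Let $F_+(y,v)$ and $F_-(y,v)$ be the maximum and minimum of $v\cdot\delta/\zeta$ over $p\in C$. They are locally Lipschitz, are defined for all $v$, and satisfy (2). So $b$ is locally Lipschitz. The supporting hyperplanes of $C$ through $q(y)$ are the $(v,F_\pm)$, $v\neq0$.

Where $F_\pm$ is differentiable, its differential is that of $v\cdot\delta/\zeta$ with $p$ fixed at an extremal point. This is (3). Hence (E) and (O) hold almost everywhere.

*Near a point where $h>0$.* For almost every $y$, equation (E) and homogeneity show that the Lipschitz function $u\mapsto P(y,hu)$ has differential $2\,hu\cdot M\,du$ almost everywhere on the ellipsoid $\{hu\cdot u=1\}$. This smooth form is therefore exact there. Its integral over the loop $u=X\cos\theta+Y\sin\theta$, for $h$-orthonormal $X,Y$, is $-2\pi A(X,Y)$. So $A=0$.

It follows that $P(y,hu)-hu\cdot Mu$ is constant on the ellipsoid, so $P(y,\cdot)$ is a quadratic form. By continuity this holds for every $y$. The form is positive definite and has locally Lipschitz coefficients.

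Lemma 7 now gives a form $Q$ that vanishes on all supporting hyperplanes of $C$ through points of $S$ near the given point. It has rank at least $d\geq3$, so it is irreducible. It is thus determined up to scale by any open set of supporting hyperplanes on which it vanishes.

*Globalization.* Since $S$ contains no segment, its Gauss map is a homeomorphism. By Sard's theorem, points with $h>0$ are dense.

If two such points are closer than a fixed small distance, the line joining them misses $C$. It then lies in a supporting hyperplane, as one sees by projecting along it. Both forms vanish on all supporting hyperplanes near this one, so they are proportional. Since $S$ is connected, one form $Q$ serves for all points with $h>0$.

By continuity of $F_\pm$, this form vanishes on every supporting hyperplane. By Lemma 10(a), $C$ is an ellipsoid. It is also a caustic for its polar field, and the centre of $C_y$ is unique, so $L=L^Q$.

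*Two caustics.* Suppose $L=L^{Q_1}=L^{Q_2}$, with $Q_1,Q_2$ not proportional. The vectors $o_i=Q_i(x,\cdot)/Q_i(x)$ lie in $\operatorname{span}(\hat q,\hat\nu)$ and satisfy $x(o_i)=1$. So $o_1-o_2\in\mathbb R\hat q$, and
$$d\log|Q_1(x)/Q_2(x)|=2\,dx(o_1-o_2)=0 .$$
Hence some non-zero form $Q_1-cQ_2$ vanishes on $S^*$. By Lemma 10(a), $S$ is an ellipsoid, and Lemma 10(b) finishes the proof. ∎

## 7. Proof of Theorem 4

It is classical that Euclidean billiards in confocal ellipsoids commute; see [T1, p. 58] and [Gl, §1.1].

Conversely, suppose the maps $\Phi_1,\Phi_2$ commute. We begin as in [Gl]. The map $\Phi_2$ preserves the fixed set of $\Phi_1$, hence its boundary, which is the set of lines tangent to $S_1$. By Theorem 3, $S_1$ is an ellipsoid and $L_2$ is its polar field.

Identify $W$ with $W^*$ by the form $\langle\,,\rangle$ that defines $S_1$ and is positive inside. Normalize the equation $x$ of $T_qS_2$ by $\langle x,x\rangle=1$. The reflection at $q\in S_2$ is induced by $R=\mathrm{Id}-2\langle\cdot,x\rangle x$.

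*Step 1. For $p\in S_1$, the tangent hyperplanes of $S_2$ along $\Sigma_p=S_2\cap T_pS_1$ pass through one projective point $c_p\in L_1(p)$.*

Fix $q\in\Sigma_p$ and an outward vector $\nu$ along $L_1(p)$. Let $\ell_t$ be the oriented line through $p$ with direction $q-p+t\nu$. Then $\Phi_1\ell_t=\ell_{-t}$ for $t>0$.

Let $q_t$ be the exit point of $\ell_t$ from $S_2$, let $R_t$ be the reflection there, and put $r_t=R_t\hat p$. The line $m_t=\Phi_2\ell_t$ is spanned by $\hat q_t$ and $r_t$. Commutation gives $\Phi_1m_t=m_{-t}$, so $m_t$ and $m_{-t}$ meet on $S_1$.

As $t\to0$, their common point tends to $[r_0]$, the only point of $m_0\cap S_1$. Write it as $r_t+\alpha_t\hat q_t$, with $\alpha_t\to0$. Then
$$(r_t-r_{-t})+\alpha_t(\hat q_t-\hat q_{-t})\in\operatorname{span}(r_{-t},\hat q_{-t}).$$
Dividing by $2t$ and letting $t\to0$ gives $\dot r\in\operatorname{span}(r_0,\hat q)$, where dots denote derivatives at $t=0$.

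Now $\dot r=-2\langle\hat p,\dot x\rangle x-2\langle\hat p,x\rangle\dot x$ and $\langle\hat p,x\rangle\ne0$. So $\dot x\in\operatorname{span}(\hat p,x,\hat q)$. The vectors $\dot x,\hat p,x$ are orthogonal to $\hat q$, and $\langle\hat q,\hat q\rangle\ne0$. Hence $\dot x\in\operatorname{span}(\hat p,x)$.

For $Y$ tangent to $\Sigma_p$ at $q$, it follows that $\langle\dot x,\hat Y\rangle=0$. By symmetry of the second fundamental form, $\partial_Yx$ vanishes on the line through $q$ with direction $\dot q\ne0$. This line is the intersection of $T_qS_2$ with the 2-plane containing the $\ell_t$. So it contains the point $L_1(p)\cap T_qS_2$, represented by
$$c=\langle x,\hat p\rangle\hat\nu-\langle x,\hat\nu\rangle\hat p .$$
The equation $\langle\partial_Yx,c\rangle=0$ says that $\langle x,\hat\nu\rangle/\langle x,\hat p\rangle$ is constant on the connected manifold $\Sigma_p$. This proves Step 1.

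*Step 2. $S_2$ is an ellipsoid.*

By Step 1, the sections $\Sigma_p$ are flat shadow boundaries. Zawalski [Z] characterizes smooth ellipsoids by such boundaries. In our situation a short computation suffices.

Fix $q\in S_2$. Choose affine coordinates in which $q=0$ and $S_2$ is the graph of $f=\frac12|y|^2+O(|y|^3)$. Subscripts on $f$ denote derivatives at $0$. The hyperplane $y_1=wz$ is tangent to $S_1$ for two distinct values of $w$, namely $F_\pm(0,(1,0,\dots,0))$ in the notation of §6.

For either value, the point $c_p$ has homogeneous coordinates $(u,0,\kappa)$. Here $u\ne0$, because $q\notin L_1(p)$. By Step 1,
$$u\cdot\nabla f=\kappa\,(y\cdot\nabla f-f)\qquad\text{on }\{y_1=wf\}.$$
The linear terms show that we may take $u=(1,0,\dots,0)$. Restrict to the curve on which $y_2=s$ and $y_j=0$ for $j\ge3$. There $y_1=w(s^2/2+f_{222}s^3/6)+O(s^4)$, and the identity becomes
$$\frac{w+f_{122}}2s^2+\frac{wf_{222}+3wf_{112}+f_{1222}}6s^3=\kappa\Big(\frac{s^2}2+\frac{f_{222}}3s^3\Big)+O(s^4).$$
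Eliminating $\kappa$ gives
$$w\,(3f_{112}-f_{222})=2f_{122}f_{222}-f_{1222}.$$
This holds for two values of $w$, so $f_{222}=3f_{112}$. The same is true in every orthonormal basis of $\mathbb R^n$. Summing over the directions orthogonal to a given vector $Y$, we get
$$\sum f_{ijk}Y_iY_jY_k=\frac3{n+2}\,|Y|^2\,\partial_Y\Delta f(0).$$

So at every point of $S_2$, the cubic Taylor term is divisible by the quadratic one. Equivalently, the cubic form of the Blaschke structure vanishes. The Maschke–Pick–Berwald theorem [NS, Theorem II.4.5] states that a smooth non-degenerate hypersurface with this property is a quadric. Hence $S_2$ is an ellipsoid.

Now $c_p$ is the pole of $T_pS_1$ with respect to $S_2$, so $L_1$ is the polar field of $S_2$. Lemma 10(b) completes the proof. ∎
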